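\documentclass{amsart}

\usepackage{amsmath,amssymb,combelow,tikz-cd,hyperref}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\def\BA{{\mathbb{A}}}
\def\BC{{\mathbb{C}}}
\def\BZ{{\mathbb{Z}}}
\def\CS{{\mathcal{S}}}
\def\CV{{\mathcal{V}}}
\def\fg{{\mathfrak{g}}}
\def\fgl{{\mathfrak{gl}}}
\def\fn{{\mathfrak{n}}}
\def\fp{{\mathfrak{p}}}
\def\fz{{\mathfrak{z}}}
\def\ph{\varphi}
\def\sym{\mathrm{sym}}
\def\Sym{\mathrm{Sym}}
\def\Rep{\mathrm{Rep}}
\def\Hom{\mathrm{Hom}}
\def\nilp{\textup{semi-nilp}}

\begin{document}

\title{The integral shuffle algebra via Jordan normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Negu\cb{t}'s theorem that the equivariant $K$-theory of the semi-nilpotent commuting stacks is an explicit shuffle algebra over $\BZ[q_1^{\pm 1},q_2^{\pm 1}]$. The specializations that define this shuffle algebra are fibers at Jordan matrices, and the factors that must divide them are Euler classes. The theorem follows from this by one induction on the Jordan type.
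\end{abstract}

\maketitle

\section{Introduction}

\medskip

\subsection{}

Many convolution algebras in geometric representation theory map to an algebra of symmetric Laurent polynomials, and one would like to know which polynomials occur. A basic example comes from finite length sheaves on $\BA^2$ that are set-theoretically supported on a line. These are parametrized by the stacks $C_n/GL_n$, where
\begin{equation}
\label{eqn:cn}
C_n = \Big\{ (X,Y) \in \fgl_n \times \fgl_n \text{ s.t. } [X,Y] = 0 \text{ and } Y \text{ is nilpotent} \Big\}
\end{equation}
The torus $\BC^* \times \BC^*$, with standard characters $q_1,q_2$, scales the two matrices. The direct sum
$$
K^{\nilp} = \bigoplus_{n=0}^\infty K_{\BC^* \times \BC^* \times GL_n}(C_n)
$$
carries the convolution product of Schiffmann--Vasserot \cite{SV Hilb}, and direct image to $\fgl_n \times \fgl_n$ defines a homomorphism $\iota$ from $K^{\nilp}$ to an algebra $\CV$ of symmetric Laurent polynomials with the shuffle product. The following result is \cite[Theorem 1.4]{Int}.

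\medskip

\begin{theorem}
\label{thm:main}

Let $\CS \subset \CV$ be the submodule cut out by the divisibility conditions of Definition \ref{def:shuffle}. Then $\CS$ is closed under the shuffle product, and
$$
\iota : K^{\nilp} \xrightarrow{\sim} \CS
$$
is an isomorphism of $\BZ[q_1^{\pm 1},q_2^{\pm 1}]$-algebras.

\end{theorem}

\medskip

\subsection{}

The proof in \cite{Int} compares the two sides through a common set of generators, and has four ingredients. The injectivity of $\iota$ is quoted from \cite{VV}. The fact that classes on the loci $\{Y = 0\}$ generate the image is a $K$-theoretic version of a theorem of \cite{SV gen}. A count of linear factors shows that $\CS$ is closed under the shuffle product. Finally, explicit shuffle products are constructed and specialized, in order to show that the same elements generate $\CS$. Jindal--Negu\cb{t} \cite{JN1, JN2} have since extended the theorem to arbitrary quivers and to cohomology, again by combining injectivity with generation theorems for the two sides.

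\medskip

\noindent We use none of these four ingredients. Instead, we compare the two sides directly, for each $n$ separately, with no generators and no multiplication. For a partition $\lambda \vdash n$, the specialization $\ph_\lambda$ in the definition of $\CS$ is the fiber at the point $(0,Y_\lambda)$, where $Y_\lambda$ is the nilpotent Jordan matrix of type $\lambda$. Two Euler classes appear at this point.

\medskip

\begin{itemize}

\item Let $X$ be arbitrary and let $Y$ be block diagonal, with companion matrices as blocks. This affine space meets $C_n$ in an affine subspace, whose Euler class is exactly the factor $D_\lambda$ in the definition of $\CS$. Hence $\mathrm{Im}\ \iota \subseteq \CS$.

\medskip

\item The locus in $C_n$ where $Y$ has type $\lambda$ is smooth, and its Euler class $E_\lambda$ is $D_\lambda$ times the linear factors along which $\ph_\lambda$ degenerates to some $\ph_\mu$ with $\mu > \lambda$. Hence the filtration of $K^{\nilp}$ by Jordan type and the filtration of $\CS$ by the kernels of the $\ph_\mu$ have the same graded pieces.

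\end{itemize}

\medskip

\noindent Injectivity and surjectivity then come out of the same induction, and the closure of $\CS$ under the shuffle product is a consequence.

\medskip

\subsection{}

Several of the ideas we use are known. The filtration by the kernels of the $\ph_\mu$ is the Gordon filtration of \cite{FHHSY, Shuf}, and the regrouping of strings in Proposition \ref{prop:leading} is the one used in the proof of \cite[Proposition 3.9]{Int}. The stratification by Jordan type is the usual tool for proving torsion-freeness of Hall algebras, see \cite[Section 4.4]{SV gen} and \cite{D, M, VV}. Zhao \cite{Z} derived the three-variable wheel conditions from the support of a class (see also \cite{G}), and Proposition \ref{prop:slice} is an argument of the same kind, applied to the classical companion matrix slice. What we add is the identification of $D_\lambda$ and $E_\lambda$ as Euler classes, and the resulting match between the two filtrations. The PBW basis of \cite[Section 4]{Int} is a separate result, which we do not discuss.

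\bigskip

\section{The $K$-theoretic Hall algebra and its strata}

\medskip

\subsection{}

For a linear algebraic group $H$ acting on a quasi-projective complex variety $M$, let $K_H(M)$ be the Grothendieck group of equivariant coherent sheaves. It does not see non-reduced structure, so all our varieties will be reduced. Direct images under closed embeddings commute with restriction to open subsets, and classes may be pulled back along any equivariant map of smooth varieties. In particular, if $M$ is smooth and $p \in M$ is fixed by a torus $T \subset H$, then every $\xi \in K_H(M)$ has a fiber $\xi|_p \in \Rep(T)$. If $W$ is a representation of $T$ with weights $w_1,\dots,w_m$, we write
$$
e(W) = (1-w_1) \dots (1-w_m)
$$
We need three textbook facts \cite[Sections 5.2 and 5.4]{CG}.

\medskip

\begin{itemize}

\item[(K1)] If $Z \subset M$ is closed and invariant, then the following sequence is exact:
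$$
K_H(Z) \rightarrow K_H(M) \rightarrow K_H(M \setminus Z) \rightarrow 0
$$

\item[(K2)] If $W$ is a representation of a closed subgroup $H' \subset H$, then taking the fiber at $[1,0]$ is an isomorphism $K_H(H \times^{H'} W) \xrightarrow{\sim} \Rep(H')$.

\medskip

\item[(K3)] If $j : Z \hookrightarrow M$ is an equivariant closed embedding of smooth varieties, and $p \in Z$ is a $T$-fixed point with conormal space $N^\vee_p$, then
$$
(j_*\beta)|_p = e(N_p^\vee) \cdot \beta|_p \qquad \text{for all } \beta \in K_H(Z)
$$

\end{itemize}

\medskip

\subsection{}

Fix $n$ and write $\fg = \fgl_n$. The group $G = \BC^* \times \BC^* \times GL_n$ acts on $\fg \times \fg$ by
$$
(t_1,t_2,g) \cdot (X,Y) = \left( t_1^{-1} gXg^{-1}, \ t_2^{-1} gYg^{-1} \right)
$$
so this space is the representation $q_1^{-1}\fg \oplus q_2^{-1} \fg$. By (K2), we have
\begin{equation}
\label{eqn:vn}
K_G(\fg \times \fg) = \Rep(G) = \BZ[q_1^{\pm 1},q_2^{\pm 1}][z_1^{\pm 1},\dots,z_n^{\pm 1}]^{\sym} =: \CV_n
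\end{equation}
where $z_1,\dots,z_n$ are the weights of $\BC^n$. For any closed invariant subset $Z \subset \fg \times \fg$, we denote the direct image map by $\iota : K_G(Z) \rightarrow \CV_n$. Taking $Z = C_n$ and summing over $n$ defines
$$
\iota : K^{\nilp} \longrightarrow \CV = \bigoplus_{n=0}^\infty \CV_n
$$
The \textbf{shuffle product} of $R \in \CV_n$ and $R' \in \CV_{n'}$ is
$$
R * R' = \frac 1{n!\,n'!} \, \Sym \left[ R(z_1,\dots,z_n) R'(z_{n+1},\dots,z_{n+n'}) \prod_{i \leq n < j} \zeta \left( \frac {z_i}{z_j} \right) \right]
$$
where $\Sym$ is the sum over all permutations of the variables, and
$$
\zeta(x) = \frac {(1-q_1x)(1-q_2x)(1-q_1q_2x^{-1})}{1-x}
$$
As in \cite[Section 2]{Int}, it is part of the setup of Theorem \ref{thm:main} that
\begin{equation}
\label{eqn:hom}
\iota(\alpha * \alpha') = \iota(\alpha) * \iota(\alpha')
\end{equation}
see \cite{SV Hilb, VV}.\footnote{Here is the construction. Let $\fp \subset \fgl_{n+n'}$ be the stabilizer of $\BC^n$, with nilradical $\fn$. Pull $\alpha \boxtimes \alpha'$ back to the preimage of $C_n \times C_{n'}$ in $\fp \times \fp$, and tensor with the Koszul complex of the $\fn$-valued function $[X,Y]$. This gives a class on $C_{n+n'} \cap (\fp \times \fp)$, which one induces to $GL_{n+n'}$ and pushes forward to $C_{n+n'}$. After applying $\iota$, the Koszul complex contributes the factors $1-q_1q_2z_j/z_i$ for $i \leq n < j$, the embedding of $\fp \times \fp$ contributes $(1-q_1z_i/z_j)(1-q_2z_i/z_j)$, and the direct image from the Grassmannian contributes the symmetrization with denominators $1-z_i/z_j$.} The products will not appear again until the last sentence of the proof.

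\medskip

\subsection{}

Given a partition $\lambda = (n_1 \geq \dots \geq n_k) \vdash n$, decompose $\BC^n = V_1 \oplus \dots \oplus V_k$, where $V_i$ has basis $v_{i,0},\dots,v_{i,n_i-1}$. The \textbf{Jordan matrix} $Y_\lambda$ sends $v_{i,a}$ to $v_{i,a+1}$, with $v_{i,n_i} = 0$. Let $T_\lambda \subset G$ be the torus with coordinates $q_1,q_2,x_1,\dots,x_k$ that maps to $\BC^* \times \BC^*$ by $(q_1,q_2)$, and acts on $v_{i,a}$ with weight $x_iq_2^a$. Then $Y_\lambda$ has weight $q_2$ under conjugation, so $T_\lambda$ fixes the point
$$
p_\lambda = (0,Y_\lambda) \in C_n
$$
By \eqref{eqn:vn}, every class $R \in K_G(\fg \times \fg)$ is pulled back from a point. Its fiber at $p_\lambda$ is therefore the restriction of the character $R$ to $T_\lambda$, namely
\begin{equation}
\label{eqn:phi}
R|_{p_\lambda} = \ph_\lambda(R) := R \left(x_1,x_1q_2,\dots,x_1q_2^{n_1-1},\dots,x_k,x_kq_2,\dots,x_kq_2^{n_k-1} \right)
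\end{equation}
This is an element of $\Rep(T_\lambda) = \BZ[q_1^{\pm 1},q_2^{\pm 1}][x_1^{\pm 1},\dots,x_k^{\pm 1}]$. It lies in the subring
$$
\Lambda_\lambda \subset \Rep(T_\lambda)
$$
of Laurent polynomials that are symmetric in $x_i$ and $x_j$ whenever $n_i = n_j$.

\medskip

\noindent Let $\fz_\lambda \subset \fg$ be the centralizer of $Y_\lambda$. A map $V_i \rightarrow V_j$ commuting with $Y_\lambda$ is determined by the image of $v_{i,0}$, which can be any vector of $V_j$ killed by $Y_\lambda^{n_i}$. Thus the weights of $\fz_\lambda \cap \Hom(V_i,V_j)$ under conjugation are
\begin{equation}
\label{eqn:weights}
\frac {x_jq_2^b}{x_i}, \qquad \max(n_j-n_i,0) \leq b \leq n_j-1
\end{equation}

\medskip

\subsection{}

Let $C_\lambda \subset C_n$ be the locus where $Y$ has Jordan type $\lambda$. We order the partitions of $n$ lexicographically, and put
$$
C_{\leq \lambda} = \bigcup_{\mu \leq \lambda} C_\mu, \qquad C_{<\lambda} = \bigcup_{\mu < \lambda} C_\mu
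$$
These sets are closed, because the lexicographic order refines the dominance order, which is the closure order on nilpotent orbits \cite[Section 6.2]{CM}. Define
\begin{equation}
\label{eqn:e}
E_\lambda = e\Big(q_1 (\fg/\fz_\lambda)^\vee \Big) \cdot e \Big(q_2 \fz_\lambda \Big)
\end{equation}

\medskip

\begin{proposition}
\label{prop:strata}

The class $E_\lambda$ is a non-zero element of $\Lambda_\lambda$. There is an exact sequence
$$
K_G(C_{<\lambda}) \longrightarrow K_G(C_{\leq \lambda}) \xrightarrow{\rho_\lambda} \Lambda_\lambda \longrightarrow 0
$$
such that every $\alpha \in K_G(C_{\leq \lambda})$ satisfies
\begin{equation}
\label{eqn:triangular}
\ph_\lambda(\iota (\alpha)) = E_\lambda \cdot \rho_\lambda(\alpha) \qquad \text{and} \qquad \ph_\mu(\iota (\alpha)) = 0 \ \text{ for all } \mu > \lambda
\end{equation}

\end{proposition}

\medskip

\begin{proof} Let $H_\lambda \subset G$ be the stabilizer of $p_\lambda$. Projection to $Y$ exhibits $C_\lambda$ as the vector bundle $G \times^{H_\lambda} (q_1^{-1}\fz_\lambda)$ over the orbit of $Y_\lambda$. In particular $C_\lambda$ is smooth, and $K_G(C_\lambda) \cong \Rep(H_\lambda)$ by (K2).

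\medskip

\noindent If $m_r$ is the number of parts of $\lambda$ equal to $r$, then the centralizer of $Y_\lambda$ in $GL_n$ is the semidirect product of a unipotent group with $\prod_r GL_{m_r}$, where $GL_{m_r}$ mixes the Jordan blocks of size $r$ (\cite[Section 6.1]{CM}). The group $H_\lambda$ is the semidirect product of this centralizer with the subtorus $\{x_1 = \dots = x_k = 1\}$ of $T_\lambda$, which commutes with $\prod_r GL_{m_r}$. So the reductive quotient of $H_\lambda$ is $\BC^* \times \BC^* \times \prod_r GL_{m_r}$, with maximal torus $T_\lambda$, and $\Rep(H_\lambda) = \Lambda_\lambda$. The exact sequence is now (K1), with
$$
\rho_\lambda(\alpha) = (\alpha|_{C_\lambda})|_{p_\lambda}
$$

\noindent The tangent space to $C_\lambda$ at $p_\lambda$ is $\fz_\lambda \times [\fg,Y_\lambda]$, and the annihilator of $[\fg,Y_\lambda]$ under the trace form is $\fz_\lambda$. Hence the conormal space to $C_\lambda$ in $\fg \times \fg$ at $p_\lambda$ is
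$$
q_1(\fg/\fz_\lambda)^\vee \oplus q_2\fz_\lambda
$$
This is a representation of $H_\lambda$, so $E_\lambda \in \Lambda_\lambda$. None of its weights is trivial: those of the first summand involve $q_1$, and those of the second involve a positive power of $q_2$ by \eqref{eqn:weights}. So $E_\lambda \neq 0$.

\medskip

\noindent The first formula in \eqref{eqn:triangular} follows from \eqref{eqn:phi} and (K3), applied to the closed embedding $C_\lambda \hookrightarrow (\fg \times \fg) \setminus C_{<\lambda}$. The second holds because $\iota(\alpha)$ vanishes on the complement of $C_{\leq \lambda}$, which contains $p_\mu$.
\end{proof}

\bigskip

\section{The divisibility conditions}

\medskip

\subsection{}

We now recall the module $\CS$, and express its definition in terms of $\fz_\lambda$.

\medskip

\begin{definition}
\label{def:shuffle}

(\cite[Definition 3.2]{Int}) For $\lambda = (n_1 \geq \dots \geq n_k) \vdash n$, put
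\begin{multline}
\label{eqn:d}
D_\lambda = \prod_{i=1}^k \left[ (1-q_2)^{n_i} \prod_{s=1}^{n_i-1} \zeta(q_2^s)^{n_i-s} \right] \\ \prod_{1 \leq i < j \leq k} \ \prod_{a=1}^{n_i-1} \prod_{b=0}^{n_j-1} (x_iq_1 - x_jq_2^{b-a})(x_jq_1 - x_iq_2^{a-b-1})
\end{multline}
Let $\CS_n$ be the set of $R \in \CV_n$ such that $D_\lambda$ divides $\ph_\lambda(R)$ in $\Rep(T_\lambda)$ for every $\lambda \vdash n$. The \textbf{integral shuffle algebra} is $\CS = \bigoplus_{n} \CS_n$.

\end{definition}

\medskip

\begin{lemma}
\label{lem:factors}

Writing $\doteq$ for equality up to a unit of $\Rep(T_\lambda)$, we have
\begin{align}
D_\lambda &\doteq e \Big(q_1(\fg/\fz_\lambda)^\vee \Big) \prod_{i=1}^k \prod_{s=1}^{n_i} (1-q_2^s) \label{eqn:d euler} \\
E_\lambda &\doteq D_\lambda \prod_{i \neq j} \ \prod_{b = \max(n_j-n_i,0)+1}^{n_j} \left(1 - \frac {x_jq_2^b}{x_i} \right) \label{eqn:e euler}
\end{align}

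\end{lemma}

\medskip

\begin{proof} The matrix unit $v_{i,a} \mapsto v_{j,b}$ has weight $x_jq_2^{b-a}/x_i$, so it contributes $x_iq_1 - x_jq_2^{b-a}$ to $e(q_1\fg^\vee)$, up to a unit. We remove the weights \eqref{eqn:weights} block by block. Let $i \leq j$, so that $n_i \geq n_j$.

\medskip

\noindent In $\Hom(V_i,V_j)$, the weights of $\fz_\lambda$ are those of the matrix units $v_{i,0} \mapsto v_{j,b}$. In $\Hom(V_j,V_i)$, they are those of the matrix units $v_{j,b} \mapsto v_{i,n_i-1}$. The other matrix units in these two blocks contribute, respectively,
$$
\prod_{a=1}^{n_i-1} \prod_{b=0}^{n_j-1} (x_iq_1 - x_jq_2^{b-a}) \qquad \text{and} \qquad \prod_{a=0}^{n_i-2} \prod_{b=0}^{n_j-1} (x_jq_1 - x_iq_2^{a-b})
$$
For $i<j$, these products make up the second line of \eqref{eqn:d}. For $i = j$ there is only one block, and collecting the terms with the same $a-b$ shows that it contributes
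$$
\prod_{s=1}^{n_i-1} \Big[ (1-q_1q_2^s)(1-q_1q_2^{1-s}) \Big]^{n_i-s}
$$
up to a unit. These are the factors involving $q_1$ on the first line of \eqref{eqn:d}. The other factors on that line telescope:
$$
(1-q_2)^{n_i} \prod_{s=1}^{n_i-1} \left( \frac {1-q_2^{s+1}}{1-q_2^s} \right)^{n_i-s} = \prod_{s=1}^{n_i} (1-q_2^s)
$$
This proves \eqref{eqn:d euler}. By \eqref{eqn:weights}, the diagonal blocks of $\fz_\lambda$ contribute $\prod_i \prod_{s=1}^{n_i}(1-q_2^s)$ to $e(q_2\fz_\lambda)$, and the off-diagonal blocks contribute the double product in \eqref{eqn:e euler}. So \eqref{eqn:e euler} follows from \eqref{eqn:e} and \eqref{eqn:d euler}.
\end{proof}

\medskip

\subsection{}

The divisibility conditions hold for any class supported on $C_n$, as one sees by restricting it to companion matrices.

\medskip

\begin{proposition}
\label{prop:slice}

We have $\iota(\alpha) \in \CS_n$ for all $\alpha \in K_G(C_n)$.

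\end{proposition}

\medskip

\begin{proof} Fix $\lambda$. Let $\Sigma \subset \fg$ be the affine space of matrices $Y$ of the form
$$
Yv_{i,a} = v_{i,a+1} \ \text{ for } a < n_i-1, \qquad Yv_{i,n_i-1} = \sum_{s=1}^{n_i} c_{i,s} v_{i,n_i-s}
$$
with arbitrary $c_{i,s} \in \BC$. The subspace $M = \fg \times \Sigma$ of $\fg \times \fg$ is $T_\lambda$-invariant. The matrix unit $v_{i,n_i-1} \mapsto v_{i,n_i-s}$ has weight $q_2^{-s}$ in $q_2^{-1}\fg$, so the coordinate function $c_{i,s}$ has weight $q_2^s$. The characteristic polynomial of $Y \in \Sigma$ is
$$
\prod_{i=1}^k \Big( u^{n_i} - c_{i,1}u^{n_i-1} - \dots - c_{i,n_i} \Big)
$$
so $Y_\lambda$ is the only nilpotent element of $\Sigma$. Therefore, as a set, $M \cap C_n$ is the affine subspace
$$
Z = \fz_\lambda \times \{Y_\lambda\}
$$
The conormal space to $Z$ in $M$ at $p_\lambda$ is $q_1(\fg/\fz_\lambda)^\vee \oplus \bigoplus_{i,s} \BC c_{i,s}$, and $e$ of this space is $D_\lambda$ up to a unit, by \eqref{eqn:d euler}.

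\medskip

\noindent The class $\iota(\alpha)$ vanishes on the complement of $C_n$, so its pullback to $M$ vanishes on $M \setminus Z$. By (K1), this pullback is the direct image of some $\beta \in K_{T_\lambda}(Z)$. Then \eqref{eqn:phi} and (K3) give $\ph_\lambda(\iota(\alpha)) \doteq D_\lambda \cdot \beta|_{p_\lambda}$.
\end{proof}

\medskip

\subsection{}

It remains to compare Proposition \ref{prop:strata} with its algebraic counterpart. Let
$$
\CS_{\leq \lambda} = \CS_n \cap \bigcap_{\mu > \lambda} \mathrm{Ker}\ \ph_\mu, \qquad \CS_{< \lambda} = \CS_n \cap \bigcap_{\mu \geq \lambda} \mathrm{Ker}\ \ph_\mu
$$

\medskip

\begin{proposition}
\label{prop:leading}

If $R \in \CS_{\leq \lambda}$, then $\ph_\lambda(R) \in E_\lambda \cdot \Lambda_\lambda$.

\end{proposition}

\medskip

\begin{proof} Consider one of the factors $1-x_jq_2^b/x_i$ in \eqref{eqn:e euler}, so that $i \neq j$ and
$$
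0 < b \leq n_j < b+n_i
$$
If we set $x_i = x_jq_2^b$, then the $j$-th and $i$-th strings of variables in \eqref{eqn:phi} consist of the $x_jq_2^c$ with $c \in [0,n_j)$ and $c \in [b,b+n_i)$, respectively. The same variables can be regrouped into the strings with $c \in [0,b+n_i)$ and $c \in [b,n_j)$, the latter possibly empty. Since $R$ is symmetric, $\ph_\lambda(R)|_{x_i = x_jq_2^b}$ is thus a specialization of $\ph_\mu(R)$, where $\mu$ is obtained from $\lambda$ by replacing the parts $n_i,n_j$ with $b+n_i, n_j-b$. We have $\mu > \lambda$ because $b+n_i > \max(n_i,n_j)$. Hence this specialization is zero, which means that $1-x_jq_2^b/x_i$ divides $\ph_\lambda(R)$.

\medskip

\noindent These factors are primes of the unique factorization domain $\Rep(T_\lambda)$. No two of them are associates, because $b$ is always positive. None of them divides $D_\lambda$, because each factor in \eqref{eqn:d euler} either involves $q_1$ or is some $1-q_2^s$ with $s>0$, and so stays non-zero when $x_i = x_jq_2^b$. As $D_\lambda$ divides $\ph_\lambda(R)$ by the definition of $\CS_n$, formula \eqref{eqn:e euler} shows that $E_\lambda$ divides $\ph_\lambda(R)$. The quotient lies in $\Lambda_\lambda$, because both $\ph_\lambda(R)$ and $E_\lambda \neq 0$ do.
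\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:main}] By Proposition \ref{prop:slice} and the vanishing in \eqref{eqn:triangular}, the map $\iota$ sends $K_G(C_{\leq \lambda})$ to $\CS_{\leq \lambda}$. Propositions \ref{prop:strata} and \ref{prop:leading} then give a commutative diagram with exact rows
$$
\begin{tikzcd}[column sep=large]
& K_G(C_{<\lambda}) \arrow[r] \arrow[d,"\iota"] & K_G(C_{\leq \lambda}) \arrow[r,"\rho_\lambda"] \arrow[d,"\iota"] & \Lambda_\lambda \arrow[r] \arrow[d,equal] & 0 \\
0 \arrow[r] & \CS_{<\lambda} \arrow[r] & \CS_{\leq \lambda} \arrow[r,"\ph_\lambda/E_\lambda"] & \Lambda_\lambda &
\end{tikzcd}
$$
By the snake lemma, if the left vertical arrow is an isomorphism, then so is the middle one. For the smallest partition $\lambda = (1,\dots,1)$, both groups on the left are zero, because $C_{<\lambda}$ is empty and $\ph_\lambda$ only renames the variables. For any other $\lambda$, the left arrow is the middle arrow of the preceding partition. By induction, the middle arrow is an isomorphism for every $\lambda$. For the largest partition $\lambda = (n)$, this says that
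$$
\iota : K_G(C_n) \xrightarrow{\sim} \CS_n
$$
Thus $\iota$ is a $\BZ[q_1^{\pm 1},q_2^{\pm 1}]$-linear bijection from $K^{\nilp}$ onto $\CS$. By \eqref{eqn:hom}, its image $\CS$ is a subalgebra of $\CV$, and $\iota$ is an isomorphism of algebras.
\end{proof}

\bigskip

\end{document}
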